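\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\epsilon}
\newcommand{\SVC}{\operatorname{SVC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[Homogeneous partitions from nets]{Homogeneous partitions for small slicewise VC-dimension: a short proof using nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry proved that a $3$-uniform hypergraph of slicewise VC-dimension less than $k$ has an $\e$-homogeneous partition with at most $2^{2^{\e^{-K}}}$ parts, where $K=K(k)$. Gishboliner, Shapira and Wigderson later shortened the proof and removed one exponential. We give a simpler proof, consisting of two applications of the classical $\e$-net theorem and one averaging argument. It uses no regularity lemma for graphs and no partition of pairs of vertices, and it gives at most $2^{O(k^2\e^{-2}\log^2(k/\e))}$ parts. The only result used without proof is the Sauer--Shelah lemma.
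\end{abstract}

\maketitle

\section{Introduction}

A family $\calF$ of subsets of a set $V$ \emph{shatters} $S\subseteq V$ if every subset of $S$ has the form $F\cap S$ with $F\in\calF$. The \emph{VC-dimension} of $\calF$ is the largest size of a shattered set, and the VC-dimension of a graph is that of its family of neighborhoods. When this parameter is bounded, Szemer\'edi's regularity lemma improves greatly. Polynomially many parts suffice, and almost all pairs of parts have density near $0$ or $1$. This is due to Alon, Fischer and Newman \cite{AFN} and Lov\'asz and Szegedy \cite{LS}. Versions for hypergraphs were obtained by Chernikov and Starchenko \cite{CS} and by Fox, Pach and Suk \cite{FPS}.

For a $3$-uniform hypergraph (or \emph{$3$-graph}) $H=(V,E)$, the partitions in question are defined as follows. A triple $(X,Y,Z)$ of nonempty subsets of $V$ is \emph{$\e$-homogeneous} if
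$$
d_H(X,Y,Z):=\frac{|\{(x,y,z)\in X\times Y\times Z:\{x,y,z\}\in E\}|}{|X||Y||Z|}\in[0,\e)\cup(1-\e,1].
$$
A partition $\calP$ of $V$ is \emph{$\e$-homogeneous} if the boxes $X\times Y\times Z$ given by the $\e$-homogeneous triples in $\calP^3$ cover at least $(1-\e)|V|^3$ points of $V^3$.

Such partitions exist under a weaker hypothesis than those of \cite{CS,FPS}. For $x\in V$, the \emph{slice} $H_x$ is the graph on $V$ in which $y$ and $z$ are adjacent when $\{x,y,z\}\in E$. The \emph{slicewise VC-dimension} $\SVC(H)$ is the largest VC-dimension of a slice. Chernikov and Towsner \cite{CT}, and independently Terry and Wolf \cite{TW}, showed that $H$ has an $\e$-homogeneous partition whose size is bounded in terms of $\e$ and $\SVC(H)$. The first proof gives no explicit bound, and the second gives one of Wowzer type. Terry then proved the following.

\begin{theorem}[Terry {\cite[Theorem 1.4]{T1}}]\label{thm:terry}
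Given $k\geq1$, there exist $K,\e^*>0$ such that, for $0<\e<\e^*$, every sufficiently large $3$-graph $H$ with $\SVC(H)<k$ has an $\e$-homogeneous partition with at most $2^{2^{\e^{-K}}}$ parts.
\end{theorem}

Gishboliner, Shapira and Wigderson \cite{GSW} improved the bound to $2^{\e^{-K}}$, again with $K=K(k)$, and theirs is the simplest earlier proof we know. It applies the regularity lemma for graphs of bounded VC-dimension to every slice, and cleans each resulting partition into equal clusters of similar vertices. A counting argument through two slices, followed by random sampling, then divides almost all \emph{pairs} of vertices into classes with similar neighborhoods. The vertex partition is extracted from these classes. Their theorem is more general than Theorem \ref{thm:terry}: it covers all uniformities, and it assumes only that the slices have small homogeneous partitions.

The purpose of this paper is to prove Theorem \ref{thm:terry} without these intermediate structures. We define the vertex partition directly, and verify in a few lines that \emph{any} two vertices in the same part have nearly equal slices. This gives the following stronger statement.

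\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k\geq 1$ and $0<\e\leq 1/2$, every $3$-graph $H$ with $\SVC(H)<k$ has an $\e$-homogeneous partition with at most
$$
2^{Ck^2\e^{-2}\log^2(k/\e)}
$$
parts.
\end{theorem}

Once $\e$ is small in terms of $k$, this is less than $2^{\e^{-3}}$, so Theorem \ref{thm:terry} follows. One exponential is unavoidable, since Terry \cite{T2} constructed $3$-graphs of bounded slicewise VC-dimension requiring $2^{\e^{-c}}$ parts for some $c>0$. We do not know whether the power $\e^{-2}$ in Theorem \ref{thm:main} can be lowered.

\subsection{Related work}
The fact that the slices fall into boundedly many classes of small diameter is known. It is an instance of the packing lemma of Coregliano and Malliaris \cite{CM}, which is qualitatively implicit in \cite{CT} (see \cite{CT2}). Closest to our Proposition \ref{prop:main} is work of Holzman, Moran and Shlimovich \cite{HMS}. They consider families of subsets of a product space with bounded VC-dimension on every axis-parallel line, and show that members which agree on a random grid are close. They deduce this from a uniform law of large numbers for product measures, of the kind proved by Livni and Mansour \cite{LM}. Together with Lemma \ref{lem:sym} below, their result would also give a single exponential bound in which the power of $\e$ does not depend on $k$.

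Our contribution is the direct argument of Section \ref{sec:main}, which uses nets at two different scales in place of such a law, and the resulting proof and bound. The tools in Section \ref{sec:prelim} are not new. Nets for symmetric differences were used to build regular partitions in, for example, \cite{Tow,CS}. The passage from similar neighborhoods to homogeneity goes back to \cite{LS,FPS}, and steps of the same kind occur in \cite{T1,GSW}.

\subsection{Notation}
Vertex sets are finite and nonempty, and logarithms are to base $2$. Given a $3$-graph $H=(V,E)$ and $x,z\in V$, put
$$
N(x,z)=\{y\in V:\{x,y,z\}\in E\}\qquad\text{and}\qquad \calF_x=\{N(x,z):z\in V\}.
$$
In particular $N(x,x)=\emptyset$. Since $\calF_x$ is the family of neighborhoods of $H_x$, the condition $\SVC(H)<k$ says that every $\calF_x$ has VC-dimension less than $k$. We measure the distance between the slices at $z$ and $z'$ by
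$$
\dist(z,z')=\frac1{|V|^2}\sum_{x\in V}|N(x,z)\sd N(x,z')|.
$$

\section{Preliminaries}\label{sec:prelim}

We need a criterion for homogeneity (Section \ref{ss:sym}) and the $\e$-net theorem (Section \ref{ss:vc}).

\subsection{Averaging and homogeneity}\label{ss:sym}
The following lemma holds for all $3$-graphs.

\begin{lemma}\label{lem:sym}
Let $H=(V,E)$ be a $3$-graph and $0<\e\leq1/2$. Suppose $\calP$ is a partition of $V$ such that $\dist(z,z')\leq\e^2/3$ whenever $z$ and $z'$ lie in the same part. Then $\calP$ is $\e$-homogeneous.
\end{lemma}

\begin{proof}
Let $f(x,y,z)$ be $1$ if $\{x,y,z\}\in E$ and $0$ otherwise. Then $f$ is symmetric, and $\dist(z,z')$ is the proportion of $(x,y)\in V^2$ with $f(x,y,z)\neq f(x,y,z')$.

Choose $x\in V$ uniformly at random, and then $x'$ uniformly from the part containing $x$. Note that $x'$ is also uniform on $V$. Let $(y,y')$ and $(z,z')$ be independent copies of $(x,x')$, and consider the sequence
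$$
f(x,y,z),\quad f(x',y,z),\quad f(x',y',z),\quad f(x',y',z').
$$
Each step moves one argument within its part, while the other two form a uniform point of $V^2$ independent of that move. So each step changes the value with probability at most $\e^2/3$, and the first and last terms differ with probability at most $\e^2$.

Now condition on the parts $X,Y,Z$ containing $x,y,z$. The triples $(x,y,z)$ and $(x',y',z')$ become independent and uniform on $X\times Y\times Z$. Hence the first and last terms differ with conditional probability $2d(1-d)$, where $d=d_H(X,Y,Z)$. If $(X,Y,Z)$ is not $\e$-homogeneous, this is at least $2\e(1-\e)\geq\e$. Therefore $(X,Y,Z)$ fails to be $\e$-homogeneous with probability at most $\e^2/\e=\e$.
\end{proof}

\subsection{VC-dimension and nets}\label{ss:vc}
Let $\calF$ be a family of subsets of $V$ with VC-dimension less than $k$. Its \emph{traces} on a set $S\subseteq V$ are the sets $F\cap S$ with $F\in\calF$. The Sauer--Shelah lemma \cite{Sa,Sh} states that if $|S|\leq s$ and $s\geq k$, then the number of traces is at most $\sum_{i<k}\binom si\leq(es/k)^k$. For $0<\delta\leq1/2$, set
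$$
m(\delta)=\lceil 20k\delta^{-1}\log(1/\delta)\rceil.
$$
Then $2e\,m(\delta)/k\leq 42e\,\delta^{-2}\leq 2^7\delta^{-2}\leq\delta^{-9}$, and so
\begin{equation}\label{eq:traces}
\text{$\calF$ has at most $\delta^{-9k}$ traces on any set of size at most $2m(\delta)$.}
\end{equation}

\begin{definition}
A set $S\subseteq V$ is a \emph{$\delta$-test} for $\calF$ if all $F,F'\in\calF$ with $F\cap S=F'\cap S$ satisfy $|F\sd F'|\leq\delta|V|$.
\end{definition}

In the usual terminology, a $\delta$-test is a $\delta$-net for the symmetric differences of members of $\calF$. The net theorem of Haussler and Welzl \cite{HW} (see also \cite{VC,BEHW}) takes the following form. The appendix gives the standard proof with our constants.

\begin{theorem}[Net theorem]\label{thm:net}
Let $\calF$ be a family of subsets of $V$ with VC-dimension less than $k$, and let $0<\delta\leq 1/2$. Then $m(\delta)$ independent uniform points of $V$ form a $\delta$-test for $\calF$ with probability at least $1-\delta$.
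\end{theorem}

\section{Proof of the Main Theorem}\label{sec:main}

Lemma \ref{lem:sym} reduces Theorem \ref{thm:main} to the following statement.

\begin{proposition}\label{prop:main}
Let $H=(V,E)$ be a $3$-graph with $\SVC(H)<k$, let $0<\delta\leq1/2$, and put $m=m(\delta)$. Then $V$ has a partition into at most $(m/\delta)^{9km}$ parts such that $\dist(z,z')\leq3\delta$ whenever $z$ and $z'$ lie in the same part.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} from Proposition \ref{prop:main}]
Take $\delta=\e^2/9$. The resulting partition is $\e$-homogeneous by Lemma \ref{lem:sym}. Since $m=O(k\e^{-2}\log(1/\e))$, the logarithm of its size is at most $9km\log(m/\delta)=O(k^2\e^{-2}\log^2(k/\e))$.
\end{proof}

The idea behind Proposition \ref{prop:main} is that a random sample does not depend on the family it is meant to test. So one small set $B$ is a test for almost every slice at once. To compare $z$ with $z'$, it is then enough to compare them inside the few slices $H_b$ with $b\in B$.

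\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $n=|V|$.

\smallskip
\noindent\underline{Step 1 (One test for most slices).} By Theorem \ref{thm:net}, for $m$ random points, the expected number of $x\in V$ for which they fail to be a $\delta$-test for $\calF_x$ is at most $\delta n$. So there are sets $B,X_0\subseteq V$, with $|B|\leq m$ and $|X_0|\leq\delta n$, such that $B$ is a $\delta$-test for $\calF_x$ whenever $x\notin X_0$.

\smallskip
\noindent\underline{Step 2 (The partition).} For each $b\in B$, Theorem \ref{thm:net} provides a $(\delta/m)$-test $A_b$ for $\calF_b$, on which $\calF_b$ has at most $(m/\delta)^{9k}$ traces by (\ref{eq:traces}). Put $z$ and $z'$ in the same part when
$$
N(b,z)\cap A_b=N(b,z')\cap A_b\quad\text{for all }b\in B.
$$
There are at most $(m/\delta)^{9km}$ parts.

\smallskip
\noindent\underline{Step 3 (Verification).} Suppose $z$ and $z'$ lie in the same part. By the choice of the sets $A_b$, the set
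$$
X_1=\bigcup_{b\in B}\big(N(b,z)\sd N(b,z')\big)
$$
has size at most $|B|\cdot\delta n/m\leq\delta n$. Now $x\in N(b,z)$ is equivalent to $b\in N(x,z)$, and likewise for $z'$. Hence every $x\notin X_1$ satisfies
$$
N(x,z)\cap B=N(x,z')\cap B.
$$
If also $x\notin X_0$, then $B$ is a $\delta$-test for $\calF_x$, so $|N(x,z)\sd N(x,z')|\leq\delta n$. For each of the at most $2\delta n$ vertices $x\in X_0\cup X_1$, this symmetric difference has size at most $n$. Summing over $x$ gives $\dist(z,z')\leq3\delta$.
\end{proof}

\appendix
\section{The net theorem}

What follows is the double sampling argument of \cite{VC,HW}, written with an exponential moment.

\begin{proof}[Proof of Theorem \ref{thm:net}]
Put $m=m(\delta)$, and let $s_1,\dots,s_m,t_1,\dots,t_m$ be independent uniform points of $V$. A \emph{pattern} is a pair
$$
(I,J)=\big(\{i:s_i\in D\},\ \{i:t_i\in D\}\big),\qquad\text{where $D=F\sd F'$ for some }F,F'\in\calF.
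$$
It is determined by the traces of $F$ and $F'$ on the sample, so by (\ref{eq:traces}) there are at most $\delta^{-18k}$ patterns. Let $W$ be the sum of $2^{|J|}$ over the distinct patterns of the form $(\emptyset,J)$.

Fix the sample, and swap $s_i$ with $t_i$ with probability $1/2$, independently for each $i$. This carries the old patterns bijectively to the new ones. An old pattern $(I,J)$ can contribute to the new value of $W$ only if $I\cap J=\emptyset$. In that case it contributes $2^{|I|+|J|}$ with probability $2^{-|I|-|J|}$, and nothing otherwise. Swapping preserves the distribution of the sample, so $\mathbb E\,W\leq\delta^{-18k}$.

Next, fix $s_1,\dots,s_m$ which do not form a $\delta$-test. Then some $D=F\sd F'$ with $|D|>\delta|V|$ contains none of them. Keeping only the pattern of $D$, and using $1+\delta\geq2^\delta$, we get
$$
\mathbb E[W\mid s_1,\dots,s_m]\geq\mathbb E\,2^{|\{i:\,t_i\in D\}|}\geq(1+\delta)^m\geq2^{\delta m}\geq\delta^{-20k}.
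$$
Since $W\geq0$, the points $s_1,\dots,s_m$ fail to form a $\delta$-test with probability at most $\delta^{20k}\,\mathbb E\,W\leq\delta^{2k}\leq\delta$.
\end{proof}

\end{document}
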